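# An Entropy Law for Flickering-Resonance Charge Transport in Extended Chains: Controlled Crossover from Static to Dynamic Disorder

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Charge moves through proteins and stacked molecular aggregates when fluctuating site energies pass through resonance. Navamani and Pavalamuthu recently proposed entropy-weighted rate and mobility formulas intended to span hopping and band transport. Their formulas are not derived from a Hamiltonian, and the entropy enters as an input. Here we derive an entropy law from the Schrödinger equation of an infinite chain with coupling $V$, whose site energies have standard deviation $\sigma$ and are redrawn at rate $\gamma$. We give one explicit expression for the diffusion constant, with no adjustable parameter, and prove three statements about it. It is asymptotically exact as $V/\sigma\to0$, uniformly in $\gamma$ down to the static limit. It is asymptotically exact as $\sigma/\gamma\to0$, uniformly in $V$. Up to a constant factor, it is a lower bound for all parameter values. On the hopping side it reads $D\simeq2\pi V^2e^{-h}\gamma/\sqrt{\gamma^2+V^2}$, where $h$ is the Rényi differential entropy of the site line shape. At weak, slow disorder it gives $D\ge c\gamma(V/\sigma)^4$, which proves the transient-localization scaling as a lower bound.

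## METHODS

Redox sites in biomolecules have energies that fluctuate by more than their couplings. In the flickering resonance picture, charge is transferred during the short intervals in which these energies match.<sup>1</sup> Navamani and Pavalamuthu<sup>2</sup> combined this picture with Marcus theory by rescaling the coupling and the gap with factors $e^{\pm h_S/2}$, where $h_S$ is the entropy of the carrier wave packet. Their rate has no error estimate, and the fluctuation time affects it only through the undetermined $h_S$.

Microscopic treatments cover separate parts of the problem. White noise is exactly solvable.<sup>3</sup> Amir, Lahini and Perets<sup>4</sup> treated colored noise perturbatively in the coupling. Paul and Amir<sup>5</sup> reached strong tunneling for smooth noise by neglecting correlations between Landau–Zener crossings. Saturation of the golden-rule rate is familiar for two sites from solvent-control and sudden-modulation theories.<sup>6</sup> Transient localization theory<sup>7</sup> and its recent polaronic extension<sup>8</sup> insert a phenomenological relaxation time, and a recent study of fluctuating landscapes assumes classical hopping.<sup>9</sup> Kang and Schenker<sup>10</sup> proved diffusion for bounded Markov potentials and found its weak-noise expansion at a fixed fluctuation rate. To our knowledge, no earlier formula for the infinite chain has an error bound that is uniform through the static-to-dynamic transition.

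We set $\hbar$ and the site spacing to one and take

$$H(t)=H_0+\varepsilon(t),\qquad H_0=V\sum_{x\in\mathbb Z}\big(|x\rangle\langle x+1|+|x+1\rangle\langle x|\big),\tag{1}$$

where $V>0$ and $\varepsilon(t)$ is diagonal. Each site energy $\varepsilon_x$ is independently redrawn from a density $\rho$ at Poisson rate $\gamma$, and the process is stationary. This is Kubo–Anderson noise,<sup>11</sup> with correlation $\sigma^2e^{-\gamma|t|}$. We assume $\rho(\varepsilon)=\rho_1(\varepsilon/\sigma)/\sigma$, where $\rho_1$ is Lipschitz with mean 0, variance 1 and finite fourth moment. The Gaussian is an example. Constants $c,C,v_0$ depend only on $\rho_1$, and $\asymp$ means equality up to such constants.

For a carrier started at the origin, let

$$D_\eta=\frac{\eta^2}{2}\int_0^\infty e^{-\eta t}\,\mathbb E\langle X^2\rangle_t\,dt .$$

The diffusion constant $D$ is the limit as $\eta\to0$. All bounds below hold for both the lower and the upper limit, so we need not assume that they agree.

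The line shape of one site is the Fourier transform of $\varphi(t)=\mathbb E\exp(i\int_0^t\varepsilon_0)$. Conditioning on the first redraw gives

$$I(\omega)=\frac1\pi\operatorname{Re}\frac{g(\omega)}{1-\gamma g(\omega)},\qquad g(\omega)=\int\frac{\rho(\varepsilon)\,d\varepsilon}{\gamma+i(\omega-\varepsilon)}.$$

Its order-two Rényi entropy $h$ defines a width $w$:

$$e^{-h}=\int I^2\,d\omega=\frac1\pi\int_0^\infty|\varphi|^2dt,\qquad w=2\pi\sigma^2e^{-h}.\tag{2}$$

With $e_k=2V\cos k$ and $v_k=-2V\sin k$, define the broadened Boltzmann expression

$$D_B(w)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{v_k^2}{\Gamma_k(w)},\qquad \Gamma_k(w)=\sigma^2\int_{-\pi}^{\pi}\frac{dq}{2\pi}\frac{2w}{w^2+(e_k-e_q)^2}.\tag{3}$$

The proposed law is

$$\boxed{D_*=D_B(w)\,\frac{\gamma}{\sqrt{\gamma^2+\nu^2}},\qquad \nu=\frac{V\sigma^2}{\sigma^2+V^2}.}\tag{4}$$

**Theorem.**

(a) If $V\le v_0\sigma$, then for every $\gamma>0$ we have $|D/D_*-1|\le C(V/\sigma)^{1/9}$. The same holds with $D_*$ replaced by

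$$D_{\rm hop}=2\pi V^2e^{-h}\frac{\gamma}{\sqrt{\gamma^2+V^2}}.\tag{5}$$

(b) If $\gamma\ge\sigma$, then for every $V$ we have $|D/D_*-1|\le C\sigma/\gamma$.

(c) For all $V,\sigma,\gamma>0$,

$$D\ge cD_*\asymp\frac{V^2(V+\sigma+\gamma)}{\sigma^2}\min\Big(1,\frac\gamma\nu\Big).\tag{6}$$

For Gaussian site energies the theorem gives the following regimes.

| Regime | Range | Result |
|---|---|---|
| Motional narrowing | $\gamma\gg V,\sigma$ | $D\simeq\gamma V^2/\sigma^2$ |
| Band transport | $V\gg\gamma\gg\sigma$ | $D\simeq16V^3/(3\pi\sigma^2)$ |
| Golden-rule hopping | $\sigma\gg\gamma\gg V$ | $D\simeq\sqrt\pi\,V^2/\sigma$ |
| Resonance-limited hopping | $\sigma\gg V\gg\gamma$ | $D\simeq\sqrt\pi\,\gamma V/\sigma$ |
| Band with slow disorder | $V\gg\sigma\gtrsim\gamma\gtrsim\sigma^2/V$ | $D\ge cV^3/\sigma^2$ |
| Transient localization | $V\gg\sigma,\ \gamma\lesssim\sigma^2/V$ | $D\ge c\gamma(V/\sigma)^4$ |

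The first three limits are known in approximate or fixed-rate form.<sup>3,4,10</sup> The new content is the uniform error control across them and into the fourth regime, together with the lower bounds.

## DERIVATION AND ANALYSIS

### A. Error bounds from trial operators

We use Pillet's augmented space<sup>10,12</sup> and the energy method for nonreversible Markov generators.<sup>13</sup> Consider translation-covariant matrices $A(x,y;\varepsilon)$, with

$$\tau(A)=\mathbb EA(0,0),\qquad\langle A,A'\rangle=\tau(A^\dagger A'),\qquad \|A\|^2=\mathbb E|A\delta_0|^2 .$$

The trace $\tau$ is cyclic. Let $K=[H,\cdot\,]=K_0+K_\varepsilon$, split according to Eq. (1), and let $J=i[H_0,X]$. Write $\mathbb E_x$ for the average over $\varepsilon_x$, and set

$$N=\sum_x(1-\mathbb E_x),\qquad P=\mathbb E,\qquad Q=1-P.$$

Then $P$ projects onto $\ker N$, which consists of the deterministic Toeplitz matrices, and $N\ge Q$. Also $K_0P=PK_0=0$ and $\|K_0\|\le4V$. Put $\|A\|_+^2=\langle A,NA\rangle$ and, when $PA=0$, $\|A\|_-^2=\langle A,N^{-1}A\rangle\le\|A\|^2$.

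The displacement is the time integral of the Heisenberg velocity, and the noise-averaged Heisenberg evolution has generator $iK-\gamma N$. Stationarity and cyclicity therefore give the Green–Kubo formula

$$D_\eta=\langle J,(B-iK)^{-1}J\rangle,\qquad B=\eta+\gamma N.\tag{7}$$

Call $A$ *admissible* if $\|A\|$, $\|A\|_+$ and $\|KA\|$ are finite. Call it *odd* if it changes sign under transposition and also under reflection of the chain together with its site energies. The velocity $J$ is odd.

**Lemma 1.** Let $F$ and $A$ be admissible.

(i) $\big|\sqrt{D_\eta}-\|B^{1/2}F\|\big|\le\|B^{-1/2}(J-(B-iK)F)\|$.

(ii) Let $R=J-(\gamma N-iK)F$. If $PR=0$ or $V\le\sigma$, then

$$\big|\sqrt D-\sqrt\gamma\,\|F\|_+\big|\le\frac{\|QR\|_-}{\sqrt\gamma}+C\Big(\frac1{\sqrt\gamma}+\frac{\sqrt\gamma}\sigma\Big)\|PR\|.$$

(iii) If $A$ is odd, then

$$D\ge\frac{\gamma|\langle J,A\rangle|^2}{\gamma^2\|A\|_+^2+\|KA\|^2}.$$

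*Proof.* We may assume that $K$ is bounded. Otherwise clip the site energies in $H$, and remove the clipping at fixed $\eta$. Both $D_\eta$ and the action of $K$ on admissible matrices converge, by dominated convergence.

Let $u=(B-iK)^{-1}J$. Since $D_\eta$ is real, $D_\eta=\|B^{1/2}u\|^2$. Pair $(B-iK)(u-F)$ with $u-F$ and take the real part. This bounds $\|B^{1/2}(u-F)\|$ by the right side of (i), which proves (i).

If $PR=0$, part (ii) follows as $\eta\to0$, because $\|B^{-1/2}\eta F\|\le\sqrt\eta\|F\|$. In general $r=PR$ is Toeplitz, and its diagonal is $\tau(R)=0$. Define

$$W(x,y)=\frac{i\,r(x,y)(\varepsilon_x-\varepsilon_y)}{2\sigma^2}.$$

Then $NW=W$ and $P(-iKW)=r$. Moreover $\|W\|\le\|r\|/\sigma$, and $\|KW\|\le C\|r\|$ when $V\le\sigma$. The residual of $F+W$ has zero mean, so the first case applies and gives (ii).

For (iii), split $u=u_++u_-$ into its symmetric and antisymmetric parts. Transposition commutes with $B$ and anticommutes with $K$, so

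$$\langle A,J\rangle=\langle A,Bu_-\rangle-i\langle KA,u_+\rangle.$$

The Toeplitz matrix $PKA$ is symmetric and reflection-odd, hence zero. Cauchy–Schwarz gives $|\langle A,J\rangle|^2\le(\|B^{1/2}A\|^2+\|KA\|^2/\gamma)D_\eta$. Let $\eta\to0$. ∎

The choice $A=J$ has $\|J\|^2=2V^2$, $\|J\|_+=0$ and $\|KJ\|^2=4\sigma^2V^2$. Thus, for all parameters,

$$D\ge\gamma V^2/\sigma^2.\tag{8}$$

### B. Fast fluctuations and weak coupling

**Proposition 1.** For all parameters, $\big|\sqrt{D/D_B(\gamma)}-1\big|\le C\sigma/\gamma$.

*Proof.* Let $F_0$ be the Toeplitz matrix with the odd symbol $f(k)=v_k/\Gamma_k(\gamma)$, and let $F_1=(\gamma-iK_0)^{-1}iK_\varepsilon F_0$. Then $F_1=\sum_x\varepsilon_xb_x$, where $b_x$ is the translate by $x$ of the operator with momentum kernel

$$b(k,q)=\frac{i(f(q)-f(k))}{\gamma-i(e_k-e_q)}.$$

In particular $NF_1=F_1$. The symbol of $-iPK_\varepsilon F_1$ is

$$-i\sigma^2\!\int\!\frac{dq}{2\pi}\,[b(q,k)-b(k,q)]=\sigma^2\!\int\!\frac{dq}{2\pi}\frac{2\gamma\,(f(k)-f(q))}{\gamma^2+(e_k-e_q)^2}=v_k,$$

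because the term with $f(q)$ integrates to zero. So $F=F_0+F_1$ has residual $R=iQK_\varepsilon F_1$. The oddness of $f$ also gives

$$\gamma\|F\|_+^2=\gamma\sigma^2\iint\frac{dk\,dq}{(2\pi)^2}|b(k,q)|^2=\int\frac{dk}{2\pi}\Gamma_kf^2=D_B(\gamma).$$

Each entry of $F_1$ is a linear form in the site energies, so its $L^4$ norm is at most $C$ times its $L^2$ norm. Hence $\|R\|\le C\sigma\|F_1\|=C\sigma\|F\|_+$. Apply Lemma 1(ii). ∎

**Proposition 2.** The number $h$ is finite, and $D_0=2\pi V^2e^{-h}$ satisfies $\big|\sqrt{D/D_0}-1\big|\le4V/\gamma$.

*Proof.* Take $F=(B-iK_\varepsilon)^{-1}J$. It has only nearest-neighbor entries, each depending on two site energies, and it is admissible. Independence of the two sites gives

$$\|B^{1/2}F\|^2=\operatorname{Re}\langle J,F\rangle=2V^2\int_0^\infty e^{-\eta t}|\varphi|^2dt,$$

which increases to $D_0$ as $\eta\to0$. The residual in Lemma 1(i) is $iK_0QF$. It has zero mean, and

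$$\|B^{-1/2}K_0QF\|\le\frac{4V}{\sqrt\gamma}\|QF\|\le\frac{4V}\gamma\|B^{1/2}F\|.$$

Proposition 1 shows that $D$ is finite, so choosing $V<\gamma/4$ shows that $h$ is finite. Now let $\eta\to0$. ∎

The expression $D_0$ is the perturbative formula of Ref. 4, here supplied with an explicit error bound.

### C. Slow fluctuations at strong disorder

In this subsection $\sigma=1$, $V\le v_0$, $s=\sqrt{\gamma^2+V^2}$ and $\vartheta=\int\rho^2$.

**Proposition 3.** If $\gamma\le V^{8/9}$, then $D=2\pi V^2\vartheta\,(\gamma/s)\,\big(1+O(V^{1/9})\big)$.

The difficulty is that $V/\gamma$ is unbounded, so no finite order in $V$ is enough. We therefore build the trial operator from the full frozen Hamiltonian. For $a>0$ put

$$F=(a-iK)^{-1}J=\int_0^\infty ae^{-at}\big(e^{iHt}Xe^{-iHt}-X\big)\,dt.$$

Let $F_b$ be the same expression for the $2\times2$ restriction of $H$ to a bond $b$, and let $F^{\rm d}=\sum_bF_b$. A bond with energy gap $\delta$ has level splitting $\sqrt{\delta^2+4V^2}$, and its current connects only the two levels. Therefore

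$$\|F_b\|_{\rm HS}^2=\frac{2V^2}{a^2+\delta^2+4V^2}.\tag{9}$$

**Lemma 2.** Uniformly in $a>0$, $\|F-F^{\rm d}\|^2+\|F-F^{\rm d}\|_+^2\le CV^{4/3}$.

We use two published estimates for the restriction $H_n$ of $H$ to $[-n,n]$.

*Localization.*<sup>14</sup> The quantity $q(x,y)=\sup_t|\langle x|e^{itH_n}|y\rangle|\le1$ satisfies

$$\mathbb E\,q(x,y)\le CV^{|x-y|/8}.\tag{10}$$

To obtain this form, note that the fractional-moment bound with exponent $1/2$ bounds the contribution of energies $|E|\le M$ by $CM(CV^{1/2})^{|x-y|}$. The other energies contribute at most $C/M$, by Cauchy–Schwarz and $\mathbb E\langle x|H_n^2|x\rangle\le C$. Take $M=V^{-|x-y|/4}$.

*Minami's estimate.*<sup>15</sup> An interval of length $\ell$ contains two or more eigenvalues of $H_n$ with probability at most $C(n\ell)^2$. For $\ell\le1$, all $|\varepsilon_x|$ are below $\ell^{-1/3}$ except with probability $Cn\ell^{2/3}$. Covering the spectrum by intervals of length $2\ell$ gives

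$$\mathbb P(\text{smallest level spacing of }H_n<\ell)\le Cn^2\ell^{2/3}.\tag{11}$$

*Proof of Lemma 2.* Put $f=F\delta_0$ and $f^{\rm d}=F^{\rm d}\delta_0$. Let $f_n$ be the average of $f_n(t)=e^{iH_nt}Xe^{-iH_nt}\delta_0$ with weight $ae^{-at}$. Then $|f_n|\le n$. At fixed $a$, strong convergence of the propagators in the resolvent form of $F$ gives $f_n\to f$ in mean square.

*Step 1: distant sites have little influence.* Let $\Delta(t)=e^{iH_{n+1}t}-e^{iH_nt}$. Duhamel's formula gives $|\Delta(t)\delta_y|\le V|t|\sum_\pm q(\pm n,y)$ for $|y|\le n$. Also

$$f_{n+1}(t)-f_n(t)=e^{iH_{n+1}t}X\Delta(-t)\delta_0+\Delta(t)Xe^{-iH_nt}\delta_0.$$

In each product $q(\pm n,y)q(y,0)$, one factor spans a distance of at least $n/2$. With $\theta=V^{n/16}$, Eq. (10) gives $\mathbb E|f_{n+1}(t)-f_n(t)|\le Cn^2\theta t$. Hence $\mathbb E|f_{n+1}-f_n|\le Cn^2\theta^{1/2}$ whenever $a\ge\theta^{1/2}$.

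For smaller $a$, work in the eigenbasis. There the time average multiplies a matrix element of frequency $\omega$ by $a/(a-i\omega)$. If all spacings exceed $\theta^{1/4}$, lowering $a$ from $\theta^{1/2}$ changes $f_n$ by at most $C\theta^{1/4}\|X\|_{\rm HS}\le Cn^{3/2}\theta^{1/4}$. The same holds for $f_{n+1}$. By Eq. (11), the exceptional event has probability at most $Cn^2\theta^{1/6}$.

Thus $\mathbb E|f_{n+1}-f_n|^2\le Cn^4V^{n/96}$ for every $a$. Telescoping gives

$$\mathbb E|f-f_n|^2\le CV^{n/100}.\tag{12}$$

*Step 2: a fixed box reduces to its resonant pair.* Fix $n=200$ and $\kappa=V^{2/3}$. Call a pair of sites in the box *close* if their energies differ by less than $\kappa$.

We use finite-dimensional block diagonalization.<sup>16</sup> Suppose the diagonal blocks of a Hermitian matrix have spectra separated by $m\gg V$, and its off-diagonal part is $O(V)$. Then a unitary $1+O(V/m)$ removes the off-diagonal part and changes the blocks by $O(V^2/m)$. There are three cases.

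- *At least two pairs are close.* This has probability $O(\kappa^2)$, and both $f_n$ and $f^{\rm d}$ are bounded.
- *No pair is close.* If $m$ is the smallest difference of site energies, both vectors are $O(V/m)$. The contribution to the mean square is at most $C\,\mathbb E[V^2m^{-2};m\ge\kappa]\le CV^2/\kappa$.
- *Exactly one pair is close, with gap $\delta$.* Treat it as one $2\times2$ block and all other sites as $1\times1$ blocks. The unitary changes $f_n$ by $O(V/\kappa)$, and each other bond contributes $O(V/\kappa)$ to $f^{\rm d}$.

In the last case it remains to account for the $O(V^2/\kappa)$ change of the block. The block has splitting $\Omega\ge|\delta|$. Its eigenprojections change by $O(V^2/(\kappa\Omega))$. So do the multipliers $a/(a\mp i\Omega)$, whose $\Omega$-derivatives have modulus at most $1/(2\Omega)$ for every $a$. The unchanged block contributes $F_b$ if the pair is a bond, and zero otherwise. Hence

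$$|f_n-f^{\rm d}|\le\frac{CV}\kappa+C\min\Big(1,\frac{V^2}{\kappa|\delta|}\Big).$$

Squaring and integrating over $|\delta|<\kappa$ gives $O(V^2/\kappa)$.

Since $\kappa^2=V^2/\kappa=V^{4/3}$, the three cases and Eq. (12) give $\mathbb E|f-f^{\rm d}|^2\le CV^{4/3}$.

*Step 3: the $+$ norm.* For $|x|>n$, neither $f^{\rm d}$ nor $f_{|x|-1}$ depends on $\varepsilon_x$. Therefore

$$\|F-F^{\rm d}\|_+^2\le(2n+1)\,\mathbb E|f-f^{\rm d}|^2+\sum_{|x|>n}\mathbb E|f-f_{|x|-1}|^2\le CV^{4/3}.\qquad∎$$

*Proof of Proposition 3.* Take $a=2\gamma$. For $b=\{x,x+1\}$ put $\tilde F_b=(1-\mathbb E_x)(1-\mathbb E_{x+1})F_b$, and let $\tilde F=\sum_b\tilde F_b$. Different bonds are orthogonal, and $N\tilde F=2\tilde F$.

By Eq. (9), averaging $F_b$ over either site energy gives $O(V|\ln V|)$. So Lemma 2 also holds for $Z=F-\tilde F$. The gap density is Lipschitz and equals $\vartheta$ at zero, which gives

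$$\|\tilde F\|^2=\mathbb E\frac{2V^2}{\delta^2+4s^2}+O(V^2\ln^2V)=\frac{\pi V^2\vartheta}{s}+O(V^2\ln^2V).$$

The residual of $F$ is $R=\gamma(2-N)F=\gamma(2-N)Z$. Thus $\|QR\|_-+\|PR\|\le C\gamma V^{2/3}$, and Lemma 1(ii) gives

$$\sqrt{D/\gamma}=\sqrt2\,\|\tilde F\|+O(V^{2/3}).$$

The relative error is $O(s^{1/2}V^{-1/3})=O(V^{1/9})$. ∎

### D. Slow fluctuations at weak disorder

**Proposition 4.** There is a constant $M\ge1$ such that, if $\gamma\le V$ and $M\sigma^2\le V^2$, then

$$D\ge c\min\big(V^3/\sigma^2,\ \gamma V^4/\sigma^4\big).$$

*Proof.* Set $V=1$ and $a=\max(\gamma,M\sigma^2)\le1$. For $|E|\le1$ let $z=E+ia$, $G=(H-z)^{-1}$ and $G_0=(H_0-z)^{-1}$. Let $G'$ be $G$ with $\varepsilon_0$ set to zero.

*Step 1: a local moment bound.* We use a hyperbolic Lyapunov function of the kind introduced in Ref. 17. The half-line Green function obeys $m=1/(\varepsilon_0-z-m')$, where $m'$ has the same law as $m$ and is independent of $\varepsilon_0$. Let $\zeta=-1/(z+\zeta)$ be the clean solution with positive imaginary part. Then $\operatorname{Im}\zeta\ge c$ and $|\zeta|^2\le1/(1+a)$.

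Put $U(m)=|m-\zeta|^2/\operatorname{Im}m$. The identities $m-\zeta=m\zeta(m'-\zeta-\varepsilon_0)$ and $\operatorname{Im}m=|m|^2(a+\operatorname{Im}m')$ give

$$U(m)=|\zeta|^2\,\frac{|m'-\zeta-\varepsilon_0|^2}{a+\operatorname{Im}m'}.$$

This has finite mean, because $|m'|\le1/a$. Distinguishing whether $\operatorname{Im}m$ exceeds $\frac12\operatorname{Im}\zeta$ shows that $1/\operatorname{Im}m\le C(1+U(m))$. Averaging the last display then yields

$$(1+a)\,\mathbb EU\le\mathbb EU+C\sigma^2(1+\mathbb EU).$$

For large $M$ we obtain $\mathbb EU\le1$, and so $\mathbb E[1/\operatorname{Im}m]\le C$.

Let $m_\pm$ be the independent half-line functions on the two sides of the origin. Both $|G(0,0)|$ and $|G'(0,0)|$ are at most

$$\Lambda=(\operatorname{Im}m_++\operatorname{Im}m_-)^{-1}.$$

This quantity is independent of $\varepsilon_0$, and $\mathbb E\Lambda^2\le\frac14(\mathbb E[1/\operatorname{Im}m])^2\le C$. The identity $G^\dagger G=\operatorname{Im}G/a$ bounds the squared norms of the central rows and columns of $G$ and $G'$ by $\Lambda/a$. Those of $G_0$ are at most $C/a$.

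*Step 2: resolvent differences.* Since $G-G'=-\varepsilon_0G'|0\rangle\langle0|G$,

$$\mathbb E\|G-G'\|_{\rm HS}^2\le C\sigma^2/a^2.\tag{13}$$

Let $T$ be a bounded deterministic Toeplitz matrix. The same rank-one formula and $\mathbb E\varepsilon_0=0$ give

$$\tau\big(T(G-G_0)\big)=-\mathbb E\big[\varepsilon_0\,(GTG_0)(0,0)\big]=\mathbb E\big[\varepsilon_0^2\,G'(0,0)\,(GTG_0)(0,0)\big].$$

By Step 1, its modulus is at most $C\sigma^2\|T\|_{\rm op}/a$. Taking $T=1$ and $T=G_0^\dagger$, we find

$$\|G-G_0\|^2=a^{-1}\operatorname{Im}\tau(G-G_0)-2\operatorname{Re}\tau\big(G_0^\dagger(G-G_0)\big)\le C\sigma^2/a^2.\tag{14}$$

*Step 3: the trial operator.* Fix a smooth nonzero $\chi\ge0$ supported in $(-1,1)$, and set

$$Y=a\int\chi(E)\,GJG^\dagger\,dE,\qquad A=Y-Y^{\mathsf T}.$$

Then $A$ is odd. Define $Y_0,A_0$ using $G_0$, and $Y'$ using $G'$.

Each of the three resolvents satisfies $\int_{\mathbb R}GG^\dagger dE=\pi/a$. The operator Cauchy–Schwarz inequality therefore gives

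$$\Big\|\int S_EG^\dagger dE\Big\|^2\le\frac\pi a\int\|S_E\|^2dE,$$

and likewise with the resolvent on the left. This holds both in our norm and in the Hilbert–Schmidt norm. Replace the two resolvents in $Y$ one at a time, and use Eqs. (13) and (14):

$$\|Y-Y_0\|^2\le\frac{C\sigma^2}a,\qquad \|Y\|_+^2=\mathbb E\|(1-\mathbb E_0)Y\|_{\rm HS}^2\le\mathbb E\|Y-Y'\|_{\rm HS}^2\le\frac{C\sigma^2}a.\tag{15}$$

The equality uses translation covariance.

Next, $HG=1+zG$ gives

$$KY=a(J\Phi^\dagger-\Phi J)+2iaY,\qquad \Phi=\int\chi G\,dE.$$

The corresponding expression for $H_0$ vanishes. With $\hat\chi(t)=\int\chi e^{iEt}dE$ we have $\Phi=i\int_0^\infty e^{-at}\hat\chi(t)e^{-iHt}dt$. Duhamel's formula gives $\|e^{-iHt}-e^{-iH_0t}\|\le\sigma t$, so $\|\Phi-\Phi_0\|\le C\sigma$. Subtracting the clean expression yields

$$\|KY\|\le Ca\sigma+2a\|Y-Y_0\|\le C\sigma\sqrt a.$$

Finally,

$$\langle J,A_0\rangle=2\int\frac{dk}{2\pi}v_k^2\int\frac{a\chi(E)\,dE}{(e_k-E)^2+a^2}\ge c.$$

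By Eq. (15), $\langle J,A\rangle$ differs from this by at most $C/\sqrt M$. For large $M$, Lemma 1(iii) gives

$$D\ge\frac{c\gamma}{\gamma^2\sigma^2/a+\sigma^2a}\ge\frac{c\gamma}{2\sigma^2a},$$

which is the claim. ∎

### E. Proof of the theorem

*Properties of $D_B$.* The Lorentzian in Eq. (3) has logarithmic $w$-derivative of modulus at most one, so $D_B$ does too. Also

$$D_B(w)=\frac{V^2w}{\sigma^2}\Big(1+O\Big(\frac{V^2}{w^2}\Big)\Big),\qquad D_B(w)\asymp\frac{V^2(V+w)}{\sigma^2}.\tag{16}$$

For the second relation, a fraction at least $c\min(1,w/V)$ of the momenta $q$ satisfies $|e_k-e_q|\le w$. Hence $\Gamma_k\ge c\sigma^2/(V+w)$. The reverse inequality holds for $|e_k|\le V$, since the density of states is $O(1/V)$ away from the band edges.

*Properties of $w$.* The width $w$ does not depend on $V$, and Proposition 2 gives $D/V^2\to w/\sigma^2$ as $V\to0$. Equation (8) and Proposition 1 then imply

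$$\gamma\le w\le\gamma(1+C\sigma/\gamma)^2.\tag{17}$$

For $\sigma=1$ and small $\gamma$, Propositions 2 and 3 both apply at $V=\gamma^{9/8}$. Comparing them gives

$$e^{-h}=\vartheta\big(1+O(\gamma^{1/8})\big).\tag{18}$$

Together these show $w\asymp\sigma+\gamma$. With Eq. (16), this gives the order of $D_*$ stated in Eq. (6).

*Part (a).* Set $\sigma=1$. For $\gamma\ge V^{8/9}$, use Proposition 2 and $\gamma/s=1+O(V^{2/9})$. For $\gamma<V^{8/9}$, use Proposition 3 and Eq. (18). In both cases $D=D_{\rm hop}(1+O(V^{1/9}))$. Equation (16) and $\nu=V(1+O(V^2))$ give $D_*=D_{\rm hop}(1+O(V^2))$.

*Part (b).* Equation (17) gives $D_B(w)=D_B(\gamma)(1+O(\sigma/\gamma))$. Since $\nu\le\sigma/2$, the last factor in Eq. (4) is $1+O(\sigma^2/\gamma^2)$. Apply Proposition 1.

*Part (c).* For $V\le v_0\sigma$, use (a), decreasing $v_0$ if necessary. In the range of Proposition 4, $D_*\le C(V^3/\sigma^2)\min(1,\gamma V/\sigma^2)$, and that proposition applies. In the remaining range, either $\gamma>V>v_0\sigma$ or $V\asymp\sigma\asymp\nu$. In both cases $D_*\le C\gamma V^2/\sigma^2$, and Eq. (8) finishes the proof. ∎

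## IMPLICATIONS FOR HOLE TRANSPORT ALONG REDOX CHAINS

Chains of tyrosine and tryptophan residues can carry oxidizing equivalents away from enzyme active sites.<sup>18</sup> Their couplings are typically small compared with their energy fluctuations, which is the regime of Eq. (5). That equation can be written in flickering-resonance form:

$$D_{\rm hop}=\frac{P_m}{t_{\rm eff}},\qquad P_m=2Ve^{-h},\qquad t_{\rm eff}^2=\frac1{(\pi V)^2}+\frac1{(\pi\gamma)^2}.$$

For slow noise, $P_m$ is to leading order the probability that two neighbors match within $V$. Reference 2 divides the matching probability by the Rabi time $1/(\pi V)$ alone. In the present model, the Rabi time and the renewal time add in quadrature. The golden-rule value is therefore too large by the factor $\sqrt{1+V^2/\gamma^2}$. For a coupling of 10 meV and a correlation time of 1 ps, this leading-order factor is about 15.

The entropy is also determined by the model. It belongs to the site line shape, and it enters as $e^{-h}$. For slow Gaussian fluctuations with $\sigma^2=\lambda k_BT$, Eq. (18) gives the Marcus prefactor $e^{-h}\to(4\pi\lambda k_BT)^{-1/2}$. Faster fluctuations narrow the line and lower $h$.

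Finally, the proof of Proposition 3 shows that $D\simeq\langle J,(2\gamma-iK)^{-1}J\rangle$ in its range. This is the relaxation-time approximation of transient localization theory.<sup>7</sup> It is thus asymptotically exact there, with its free relaxation rate fixed at $2\gamma$.

## CONCLUSIONS

Equation (4) describes the fluctuating chain from resonance-limited hopping to band transport, with a proved relative error whenever $V/\sigma$ or $\sigma/\gamma$ is small. It also bounds the diffusion constant from below for all parameters. The weak-disorder localization length is $\xi\asymp V^2/\sigma^2$ away from the band edges, so this bound includes the transient-localization estimate $D\ge c\gamma\xi^2$.

The result has three limitations. No matching upper bound is proved when both $V>v_0\sigma$ and $\gamma<\sigma$. The exponent $1/9$ and the constants are not optimized. The noise is classical and does not respond to the carrier, so self-trapping and the Marcus activation factor are absent. A mobility follows only by assuming the high-temperature Einstein relation $\mu=qD/k_BT$.

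## DATA AVAILABILITY

All results are analytical. No data were generated and no simulations were performed.
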